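\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Locally Free Resolutions of Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 14F30; Secondary: 14G17, 14F10, 13D05.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\OO}{\mcal{O}}
\newcommand{\DD}{\mcal{D}}
\newcommand{\JJ}{\mcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ker}{\opn{Ker}}
\newcommand{\pd}{\opn{pd}}
\newcommand{\sExt}{\mcal{E}xt}
\newcommand{\sHom}{\mcal{H}om}
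\newcommand{\Crys}{\opn{\mathsf{Crys}}}
\newcommand{\Isoc}{\opn{\mathsf{Isoc}}}

\begin{document}

\begin{abstract}
We prove that every coherent crystal on a smooth quasi-projective variety over a perfect field has a finite resolution by locally free crystals. Moreover, every isocrystal acquires a locally free lattice once a trivial isocrystal is added to it. This answers the stable form of a question of Esnault and Shiho.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$, and let $X$ be a smooth connected quasi-projective $k$-scheme of dimension $d$. This paper is about the supply of locally free crystals on $X$. By a {\em crystal} we always mean a crystal of finitely presented $\OO_{X/W}$-modules. An {\em isocrystal} is a crystal $M$ considered up to isogeny, and is written $\Q\otimes M$. We call $M$ {\em rationally trivial} if it is isogenous to $\OO_{X/W}^{\oplus m}$ for some $m \geq 0$.

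A coherent sheaf on $X$ is a quotient of a sum of negative line bundles, and hence has a finite locally free resolution. This argument is not available for crystals. When $X$ is projective and $d > 0$, an ample line bundle never comes from a locally free crystal, because its crystalline Chern class is nonzero. Nevertheless the conclusion holds.

\begin{thm} \label{thm0.1}
Every crystal $M$ on $X$ has a resolution
\[ 0 \to P_{d+1} \to \cdots \to P_1 \to P_0 \to M \to 0 \]
by locally free crystals. It can be chosen so that $P_1,\ldots,P_{d+1}$ are rationally trivial.
\end{thm}

A {\em lattice} of an isocrystal $E$ is a crystal $M$ without $p$-torsion such that $\Q\otimes M\cong E$. Esnault and Shiho \cite[Section 1]{ES2} asked whether every isocrystal has a locally free lattice. We show that the answer is yes after adding a trivial summand.

\begin{thm} \label{thm0.2}
For every isocrystal $E$ on $X$ there is an integer $m\geq 0$ such that $E\oplus(\Q\otimes\OO_{X/W})^{\oplus m}$ has a locally free lattice.
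\end{thm}

Both theorems follow from Theorem \ref{thm4.1}; see Corollary \ref{cor4.1}. No Frobenius structure or convergence condition is imposed, the rank is arbitrary, and $X$ need not lift modulo $p^2$. One consequence is that isocrystals can be defined using locally free crystals alone, by inverting $p$ and splitting idempotents (Corollary \ref{cor4.2}).

Here is what was known. On a curve every reflexive lattice is locally free. Esnault and Shiho \cite{ES1} constructed locally free lattices for successive extensions of rank one isocrystals. They also treated certain isocrystals on projective varieties, by semistability arguments that require extra hypotheses. In \cite{ES2} they proved that locally free crystals have vanishing crystalline Chern classes. Bhatt \cite[Theorem 5.6]{Bh} removed the local freeness assumption by working with perfect complexes, for which no global resolution is needed. In a footnote he records the suspicion that locally free lattices do not always exist.

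We do not claim that one can take $m=0$ in Theorem \ref{thm0.2}, and our proof gives no bound on $m$ in terms of $d$. There is however a case in which we can dispense with the trivial summand. Let $F$ denote the absolute Frobenius of $X$.

\begin{thm} \label{thm0.3}
Assume that $d=2$ and that $k$ is infinite. Let $E$ be an isocrystal on $X$ such that $(F^a)^*E\cong E$ for some $a\geq1$. If the rank of $E$ is not $2$, then $E$ has a locally free lattice.
\end{thm}

This is Theorem \ref{thm5.1} below.

The proof of the first two theorems has three steps. In Section \ref{sec2} we show that the derivatives of the Veronese map of $\PP^N_W$ span a locally free lattice in a trivial isocrystal. The reductions of these lattices have $p$-curvature of arbitrarily high order of nilpotence. It follows that every crystal killed by $p$ is a quotient of a rationally trivial locally free crystal, so these take the place of negative line bundles. In Section \ref{sec3} we use truncated jets to map $M/pM$ to a crystal $T$ of controlled projective dimension, which accounts for the $p$-torsion in the top $\Ext$ module of $M$. In Section \ref{sec4} we cover $T$ by a rationally trivial locally free crystal $G$ and replace $M$ by $M\times_T G$. This lowers the power of $p$ that kills the top $\Ext$ module, and after finitely many repetitions we reach a locally free crystal.

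Several of the ingredients are classical. Changing a lattice along the special fiber is the method of Langton \cite{La}. Lemma \ref{lem3.1} is a global statement in the spirit of the approximation theorem of Auslander and Bridger \cite{AB}. The jet construction in Proposition \ref{prop3.1} is a truncation of Grothendieck's linearization \cite[Section 6]{BO}.

\section{Review of Crystals} \label{sec1}

This section fixes notation and collects standard facts. References are \cite[Section 6]{BO}, \cite{ES1} and \cite{Dr}.

A {\em chart} of $X$ consists of a nonempty affine open set $U=\opn{Spec}A_0$ that admits \'etale coordinates, and a $p$-adically complete flat $W$-algebra $A$ with $A/pA=A_0$. The ring $A$ is a regular noetherian domain of dimension $d+1$. Evaluation $M\mapsto M(A)$ is an equivalence from crystals on $U$ to finitely generated $A$-modules with an integrable, topologically quasi-nilpotent connection. We fix a finite covering of $X$ by charts, and from now on use only these.

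Crystals glue in the Zariski topology, and they form an abelian category $\Crys(X)$. Kernels, fiber products and exact sequences always refer to this category, and they are computed on charts. A crystal $M$ is {\em locally free} if and only if each $M(A)$ is projective. Inverse image along a morphism of smooth $k$-schemes is right exact and preserves local freeness. We write $\Isoc(X):=\Q\otimes\Crys(X)$.

For any crystal $M$ the $A[1/p]$-module $M(A)[1/p]$ is projective, since it carries a connection in characteristic $0$; cf.\ \cite[Proposition 8.8]{Ka}. Hence
\begin{equation} \label{eqn1.1}
\Ext^i_A(M(A),A) \ \text{ is killed by a power of $p$, for every } i\geq1 .
\end{equation}
We shall also use the change of rings formulas. For a finitely generated $A_0$-module $T$ one has
\begin{equation} \label{eqn1.2}
\pd_A T\leq \pd_{A_0}T+1 \quad\text{and}\quad
\Ext^{i+1}_A(T,A)\cong\Ext^i_{A_0}(T,A_0),
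\end{equation}
and the isomorphism is functorial in $T$. Here $\pd$ is projective dimension. For a coherent sheaf it means the maximum of the projective dimensions of the stalks.

Next we describe the crystals killed by $p$. Let $\DD_X$ be the sheaf of crystalline differential operators. In \'etale coordinates it is the free left $\OO_X$-module on the monomials $\partial^\alpha$, $\alpha\in\mathbb{N}^d$. For a vector field $v$ the operator $v^p-v^{[p]}$ is central, and it depends $p$-linearly on $v$; see \cite[Section 1.3]{BMR}. Let $\JJ_X\subset\DD_X$ be the ideal generated by these operators. Locally it is generated by $\partial_1^p,\ldots,\partial_d^p$. A crystal killed by $p$ is the same as an $\OO_X$-coherent left $\DD_X$-module that is killed by some power of $\JJ_X$.

For $n\geq1$ put $\DD_{X,n}:=\DD_X/\JJ_X^n$. In \'etale coordinates this is a free left $\OO_X$-module, with basis the $\partial^\alpha$ for $\alpha$ in the finite set
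\begin{equation} \label{eqn1.3}
B^d_n:=\Bigl\{\alpha\in\mathbb{N}^d \Bigm| \textstyle\sum_i\lfloor\alpha_i/p\rfloor<n\Bigr\}.
\end{equation}
If $\mcal{L}$ is a line bundle, then $\DD_{X,n}\otimes_{\OO_X}\mcal{L}$ is a crystal killed by $p$. For every $\DD_{X,n}$-module $T$ we have
\begin{equation} \label{eqn1.4}
\Hom_{\DD_X}(\DD_{X,n}\otimes_{\OO_X}\mcal{L},\,T)=\Hom_{\OO_X}(\mcal{L},T).
\end{equation}

\section{Wronskian Lattices} \label{sec2}

Fix an immersion $\iota:X\to\PP^N_k$, and let $\OO_X(1)$ be the resulting ample line bundle. Write $\PP:=\PP^N_W$ and $\PP_k:=\PP^N_k$. Let $\DD_{\PP}$ be the sheaf of crystalline differential operators of $\PP$ over $W$.

For $l\geq0$ let $V_l$ be the dual of the free $W$-module $\Gamma(\PP,\OO(l))$. We give $V_l\otimes_W\OO_{\PP}$ the trivial connection. The tautological embedding $\OO(-l)\to V_l\otimes_W\OO_{\PP}$ extends to a $\DD_{\PP}$-linear homomorphism
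\[ \theta:\DD_{\PP}\otimes_{\OO_{\PP}}\OO(-l)\to V_l\otimes_W\OO_{\PP}. \]

\begin{dfn}
The {\em Wronskian lattice} of degree $l$ is the image $\mcal{W}_l$ of $\theta$.
\end{dfn}

\begin{lem} \label{lem2.1}
\begin{enumerate}
\item $\mcal{W}_l$ defines a rationally trivial locally free crystal on $\PP_k$.
\item If $l\geq p(n+N)$, there is a surjection of crystals $\mcal{W}_l\to\DD_{\PP_k,n}\otimes\OO(-l)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z_0,\ldots,z_N$ be the homogeneous coordinates. By symmetry it is enough to compute on the open set $\{z_0\neq0\}$. There we have coordinates $x_i=z_i/z_0$ and the generator $e=z_0^{-l}$ of $\OO(-l)$. If $\{v_\beta\}_{|\beta|\leq l}$ is the basis of $V_l$ dual to the monomials, then $\theta(1\otimes e)=\sum_\beta x^\beta v_\beta$. Therefore
\[ \theta(\partial^\alpha\otimes e)=
\begin{cases}
\alpha!\,v_\alpha+\sum_{|\beta|>|\alpha|}\partial^\alpha(x^\beta)\,v_\beta & \text{if } |\alpha|\leq l,\\
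0 & \text{if } |\alpha|>l .
\end{cases} \]
The sections with $|\alpha|\leq l$ are related to the $v_\beta$ by a triangular matrix whose diagonal entries are nonzero integers. So they form a basis of $\mcal{W}_l$, and the inclusion $\mcal{W}_l\subset V_l\otimes\OO_{\PP}$ has cokernel killed by a power of $p$. The operators $\partial_i^p$ act linearly on $\mcal{W}_l/p\mcal{W}_l$, and the formula shows that they are nilpotent. Thus the connection on the $p$-adic completion of $\mcal{W}_l$ is topologically quasi-nilpotent, and (1) follows.

\medskip\noindent
(2) By the computation above, $\Ker(\theta)$ is locally the $\OO_{\PP}$-span of the $\partial^\alpha\otimes e$ with $|\alpha|>l$. Every $\alpha\in B^N_n$ satisfies $|\alpha|\leq p(n-1)+N(p-1)\leq l$. Hence the canonical surjection
$\DD_{\PP}\otimes\OO(-l)\to\DD_{\PP_k,n}\otimes\OO(-l)$
kills $\Ker(\theta)$, and so it factors through $\mcal{W}_l$.
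\end{proof}

\begin{prop} \label{prop2.1}
Every crystal $T$ on $X$ that is killed by $p$ is a quotient of a rationally trivial locally free crystal.
\end{prop}

\begin{proof}
Choose $n$ with $\JJ_X^nT=0$. Then choose $l\geq p(n+N)$ so large that there is an $\OO_X$-linear surjection $\OO_X(-l)^{\oplus s}\to T$. By (\ref{eqn1.4}), $T$ is a quotient of a sum of $s$ copies of the crystal
\[ Q':=\DD_{X,n}\otimes\OO_X(-l). \]
So it suffices to treat $Q'$.

Put $Q:=\iota^*(\DD_{\PP_k,n}\otimes\OO(-l))$. By Lemma \ref{lem2.1} this is a quotient of the rationally trivial locally free crystal $\iota^*\mcal{W}_l$. Near a given point of $X$ choose a generator $e$ of $\OO(-l)$, and \'etale coordinates $y_1,\ldots,y_N$ on $\PP_k$ in which $X$ is defined by $y_{d+1}=\cdots=y_N=0$. Then $Q$ has the $\OO_X$-basis
\[ q_\alpha:=\iota^*(\partial^\alpha\otimes e),\qquad \alpha\in B^N_n . \]
For $i\leq d$ the operator $\partial_i$ sends $q_\alpha$ to $q_{\alpha+\epsilon_i}$. Here $\epsilon_i$ is the $i$-th unit vector, and $q_\beta:=0$ for $\beta\notin B^N_n$. In particular $\JJ_X^nQ=0$.

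By (\ref{eqn1.4}), the globally defined map $\OO_X(-l)\to Q$, $e\mapsto q_0$, extends to a morphism of crystals $Q'\to Q$. It sends the basis element $\partial^\alpha\otimes e$ to $q_\alpha$, for $\alpha\in B^d_n\subset B^N_n$. So it is injective, and $Q/Q'$ is a locally free $\OO_X$-module. Define
\[ G:=\Ker(\iota^*\mcal{W}_l\to Q/Q'). \]
This crystal surjects onto $Q'$, and it is isogenous to $\iota^*\mcal{W}_l$. On a chart, $G(A)$ is the kernel of a surjection from a projective module to a module of projective dimension at most $1$, by (\ref{eqn1.2}). Hence $G$ is locally free.
\end{proof}

\section{Approximation Modulo $p$} \label{sec3}

In this section all objects are killed by $p$, and $\sExt$, $\sHom$ and $\pd$ are taken over $\OO_X$. We first ignore the connection.

\begin{lem} \label{lem3.1}
Let $\mcal{F}$ be a coherent $\OO_X$-module, and let $0\leq j\leq d$. There is a coherent $\OO_X$-module $\mcal{T}$ with $\pd\mcal{T}\leq j$, and a homomorphism $u:\mcal{F}\to\mcal{T}$, such that
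\[ u^*:\sExt^j(\mcal{T},\OO_X)\to\sExt^j(\mcal{F},\OO_X) \]
is surjective.
\end{lem}

\begin{proof}
Take a resolution $\mcal{P}_\bullet\to\mcal{F}$ by vector bundles. Choose a vector bundle $\mcal{R}$ and a surjection
$\mcal{R}^\vee\to\Ker(\mcal{P}_j^\vee\to\mcal{P}_{j+1}^\vee)$.
By transposition we get a chain map $\mcal{P}_\bullet\to\mcal{R}[j]$, and so a class $\xi\in\Ext^j_X(\mcal{F},\mcal{R})$. By construction the homomorphism
\begin{equation} \label{eqn3.1}
\mcal{R}^\vee\to\sExt^j(\mcal{F},\OO_X),\qquad\lambda\mapsto\lambda_*\xi,
\end{equation}
is surjective. If $\xi=0$ we take $\mcal{T}=0$. So assume $\xi\neq0$.

Let $\mcal{R}\to\mcal{I}^\bullet$ be the Cousin complex \cite[Chapters IV and V]{Ha}. Since $X$ is regular, this is a resolution by quasi-coherent injective modules, and $\mcal{I}^i$ is a direct sum of injective hulls of residue fields at points of codimension $i$. The class $\xi$ is represented by a homomorphism
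\[ \mcal{F}\to\mcal{Z}:=\Ker(\mcal{I}^j\to\mcal{I}^{j+1}). \]
Its image is a coherent subsheaf of $\mcal{I}^j$. Hence the annihilator $\mcal{A}$ of the image defines a closed subscheme of codimension $j$.

By graded prime avoidance we can choose, one after another, $j$ sections of high twists of $\mcal{A}$, each nonzero at the generic points of the zero scheme of the preceding ones. Their common zero scheme $Y$ is a complete intersection of codimension $j$. (For $j=0$ take $Y=X$.) The ideal of $Y$ lies in $\mcal{A}$, so $\mcal{F}\to\mcal{Z}$ factors through a homomorphism
\[ u:\mcal{F}\to\mcal{T}:=\sHom(\OO_Y,\mcal{Z})\subset\mcal{Z}. \]

Because $Y$ contains no point of codimension $j-1$ in $X$, we have $\sHom(\OO_Y,\mcal{I}^{j-1})=0$. Therefore $\mcal{T}\cong\sExt^j(\OO_Y,\mcal{R})$. The Koszul complex shows that this is a locally free $\OO_Y$-module of finite rank, so $\pd\mcal{T}\leq j$. The inclusion $\mcal{T}\subset\mcal{Z}$ represents a class $\eta\in\Ext^j_X(\mcal{T},\mcal{R})$ with $u^*\eta=\xi$. Thus $\lambda_*\xi=u^*(\lambda_*\eta)$ for every local section $\lambda$ of $\mcal{R}^\vee$. Since (\ref{eqn3.1}) is surjective, so is $u^*$.
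\end{proof}

To make $u$ horizontal we pass from $\mcal{T}$ to a sheaf of jets of $\mcal{T}$.

\begin{prop} \label{prop3.1}
Let $S$ be a crystal killed by $p$, and let $0\leq j\leq d$. There is a morphism $S\to T$ of crystals killed by $p$, such that $\pd T\leq j$ and
\[ \sExt^j(T,\OO_X)\to\sExt^j(S,\OO_X) \]
is surjective.
\end{prop}

\begin{proof}
Choose $n$ with $\JJ_X^nS=0$. Let $u:S\to\mcal{T}$ be the $\OO_X$-linear map given by Lemma \ref{lem3.1}. Define
\[ T:=\sHom(\DD_{X,n},\mcal{T}), \]
using the left $\OO_X$-module structure of $\DD_{X,n}$. This is a left $\DD_{X,n}$-module by the rule $(D\cdot\phi)(D'):=\phi(D'D)$. We regard it as an $\OO_X$-module through this action.

The order filtration of $\DD_{X,n}$ is a finite filtration by $\OO_X$-sub-bimodules. On each graded piece $\opn{gr}_i$ the left and right structures agree, and $\opn{gr}_i$ is locally free, with basis the $\partial^\alpha$ for $\alpha\in B^d_n$ and $|\alpha|=i$. So $T$ has a finite filtration by $\OO_X$-submodules whose quotients are the sheaves $\opn{gr}_i^\vee\otimes\mcal{T}$. It follows that $T$ is coherent, hence is a crystal, and that $\pd T\leq j$.

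The map $S\to T$ that sends $s$ to $(D\mapsto u(Ds))$ is $\DD_X$-linear. Evaluation at $1$ is an $\OO_X$-linear map $T\to\mcal{T}$, and the composite $S\to T\to\mcal{T}$ equals $u$. Thus the surjection $u^*$ factors through $\sExt^j(T,\OO_X)$.
\end{proof}

\section{Locally Free Resolutions} \label{sec4}

\begin{dfn}
A {\em stabilization} of a crystal $M$ is a surjection of crystals $M'\to M$ for which there are an integer $m \geq 0$ and an isomorphism
\[ \Q\otimes M'\cong\Q\otimes\bigl(M\oplus\OO_{X/W}^{\oplus m}\bigr) \]
compatible with the projections to $\Q\otimes M$.
\end{dfn}

A composite of stabilizations is a stabilization, and the kernel of a stabilization is rationally trivial.

All our stabilizations are built in the following way. Let $f:M\to T$ be any morphism to a crystal killed by $p$. By Proposition \ref{prop2.1} there is a surjection $g:G\to T$ with $G$ rationally trivial and locally free. The fiber product $M':=M\times_TG$ sits in an exact sequence
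\begin{equation} \label{eqn4.1}
0\to M'\to M\oplus G\xrightarrow{(f,\,-g)}T\to0 .
\end{equation}
The projection $M'\to M$ is surjective because $g$ is. It is a stabilization because $\Q\otimes T=0$.

\begin{thm} \label{thm4.1}
Every crystal $M$ on $X$ has a stabilization $P\to M$ with $P$ locally free.
\end{thm}

The inductive step is isolated in the next lemma. Let $q\geq1$ and $e\geq0$. We say that a crystal $M$ {\em has type $(q,e)$} if it has no $p$-torsion, and on every chart
\[ \pd_A M(A)\leq q\qquad\text{and}\qquad p^e\cdot\Ext^q_A(M(A),A)=0 . \]

\begin{lem} \label{lem4.1}
Let $M$ have type $(q,e)$, where $1\leq q\leq d+1$ and $e\geq1$. Then there is a stabilization $M'\to M$ such that $M'$ has type $(q,e-1)$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop3.1} to $S:=M/pM$ and $j:=q-1$. Let $f$ be the composite $M\to S\to T$, and define $M'$ by (\ref{eqn4.1}). It has no $p$-torsion, being a subcrystal of $M\oplus G$.

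Fix a chart, and denote crystals and their values on $A$ by the same letters. According to (\ref{eqn1.2}) we have $\pd_AT\leq q$. Hence $\pd_AM'\leq q$. Since $G$ is projective and $q\geq1$, the sequence (\ref{eqn4.1}) gives an exact sequence
\[ \Ext^q_A(T,A)\xrightarrow{f^*}\Ext^q_A(M,A)\to\Ext^q_A(M',A)\to0 . \]
The map $f^*$ is the composite
\[ \Ext^q_A(T,A)\to\Ext^q_A(S,A)\to\Ext^q_A(M,A). \]
The first arrow is surjective, by the choice of $T$ and (\ref{eqn1.2}). The image of the second arrow is the kernel of multiplication by $p$, as one sees from the exact sequence $0\to M\xrightarrow{p}M\to S\to0$. We conclude that
\[ \Ext^q_A(M',A)\cong p\cdot\Ext^q_A(M,A), \]
and this module is killed by $p^{e-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
We first remove the torsion. Suppose the $p$-power torsion subcrystal $M_{\mathrm{tor}}$ is killed by $p^e$, with $e\geq1$. Form $M'$ as in (\ref{eqn4.1}), using the projection $f:M\to M/pM$. On a chart, a torsion element of $M'$ has the form $(s,0)$ with
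$s\in M_{\mathrm{tor}}\cap pM=pM_{\mathrm{tor}}$.
So $M'_{\mathrm{tor}}$ is killed by $p^{e-1}$. After $e$ such steps we may assume that $M$ has no $p$-torsion.

Let $q\leq d+1$ be a bound for $\pd_AM(A)$ on all the charts. We use induction on $q$. If $q=0$ then $M$ is locally free. If $q\geq1$, then by (\ref{eqn1.1}) and the finiteness of the covering, $M$ has type $(q,e)$ for some $e$. Applying Lemma \ref{lem4.1} $e$ times gives a stabilization $M'$ of type $(q,0)$. A finitely generated $A$-module of projective dimension exactly $q$ has nonzero $\Ext^q_A(-,A)$. Hence $\pd_AM'(A)\leq q-1$ on all the charts, and the induction hypothesis applies to $M'$.
\end{proof}

\begin{cor} \label{cor4.1}
\begin{enumerate}
\item Every crystal $M$ has a resolution $0\to P_{d+1}\to\cdots\to P_0\to M\to0$ by locally free crystals, in which $P_i$ is rationally trivial for $i\geq1$.
\item For every isocrystal $E$ there is some $m$ such that $E\oplus(\Q\otimes\OO_{X/W})^{\oplus m}$ has a locally free lattice.
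\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $M_0:=M$. For $0\leq i\leq d$ let $P_i\to M_i$ be a locally free stabilization, and let $M_{i+1}$ be its kernel. For $i\geq1$ the crystal $M_i$ is rationally trivial, and therefore so is $P_i$. Finally $P_{d+1}:=M_{d+1}$ is locally free, because each ring $A$ has global dimension $d+1$.

\medskip\noindent
(2) Apply the theorem to a crystal $M$ with $\Q\otimes M\cong E$.
\end{proof}

The length $d+1$ cannot be reduced. For a closed point $x$, the sheaf $F^*k(x)$ with its canonical connection is a crystal whose value on a chart containing $x$ has projective dimension $d+1$.

Let $\Crys^{\mathrm{lf}}(X)$ denote the exact category of locally free crystals.

\begin{cor} \label{cor4.2}
\begin{enumerate}
\item $\Isoc(X)$ is the idempotent completion of $\Q\otimes\Crys^{\mathrm{lf}}(X)$.
\item The inclusion $\Crys^{\mathrm{lf}}(X)\to\Crys(X)$ induces isomorphisms on all $K$-groups.
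\item Let $(E,\varphi)$ be an $F$-isocrystal, i.e.\ an isocrystal with an isomorphism $\varphi:F^*E\to E$. For $c\gg0$ the $F$-isocrystal $(E,p^c\varphi)$ is a direct summand, with constant complement, of the $F$-isocrystal attached to a locally free $F$-crystal.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The category $\Isoc(X)$ is abelian and contains $\Q\otimes\Crys^{\mathrm{lf}}(X)$ as a full subcategory. Now use Corollary \ref{cor4.1}(2).

\medskip\noindent
(2) Locally free crystals are closed under extensions and under kernels of surjections. By Corollary \ref{cor4.1}(1), the resolution theorem \cite[Section 4]{Qu} applies.

\medskip\noindent
(3) Let $P$ be a locally free lattice of $E\oplus(\Q\otimes\OO_{X/W})^{\oplus m}$, and let $\varphi_0$ be the canonical Frobenius structure on the second summand. For $c\gg0$ the morphism $p^c(\varphi\oplus\varphi_0)$ comes from a morphism of crystals $F^*P\to P$.
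\end{proof}

\begin{rem}
If $M$ has no $p$-torsion, its resolution stays exact modulo $p$. By the Whitney formula, the theorem of \cite{ES2} on locally free crystals then implies that the crystalline Chern classes of $M/pM$ vanish in positive degrees. This gives another proof of that case of \cite[Theorem 5.6]{Bh} for quasi-projective $X$.
\end{rem}

\section{$F$-Isocrystals on Surfaces} \label{sec5}

In this section $d=2$ and $k$ is infinite. Fix $a\geq1$, and write $\Phi:=(F^a)^*$ for the inverse image functor on crystals and isocrystals.

\begin{thm} \label{thm5.1}
Let $E$ be an isocrystal on $X$ of rank $r\neq2$, such that $\Phi E\cong E$. Then $E$ has a locally free lattice.
\end{thm}

Two properties of $\Phi$ are used. First, on a chart $\Phi$ is base change along a lift $\sigma:A\to A$ of $F^a$. The homomorphism $\sigma$ is flat, it fixes $p$, and $\sigma^{-1}(\mathfrak{q})=\mathfrak{q}$ for every prime $\mathfrak{q}$ containing $p$. Second, for any coherent $\OO_X$-module $\mcal{T}$ the sheaf $(F^a)^*\mcal{T}$, with its canonical connection, is a crystal killed by $p$. An $\OO_X$-linear map $M/pM\to\mcal{T}$ then induces a morphism of crystals $\Phi M\to(F^a)^*\mcal{T}$.

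We also need some local algebra. Let $(R,\m)$ be the local ring of a chart $A$ at a maximal ideal. It is regular of dimension $3$, and $R_0:=R/pR$ is regular of dimension $2$. Let $L$ be a reflexive $R$-module of rank $r\geq3$ such that $L[1/p]$ is projective. Since $L$ has a finite free resolution, $L[1/p]$ is stably free. Its rank exceeds $\dim R[1/p]=2$, so it is free by the cancellation theorem of Bass \cite{Ba}. Thus there are free submodules $B\subset L$ with $B[1/p]=L[1/p]$. Define
\[ \delta(L):=\min_B\ \opn{length}_{R_{(p)}}(L/B)_{(p)}, \]
the minimum being over all such $B$. Two reflexive submodules of $L[1/p]$ that agree in codimension one are equal. So $\delta(L)=0$ if and only if $L$ is free. Base change along $\sigma$ preserves reflexivity, freeness and lengths at $(p)$, and therefore
\begin{equation} \label{eqn5.1}
\delta(\sigma^*L)\leq\delta(L).
\end{equation}
Note that the kernel of any homomorphism $L\to R_0$ is again reflexive, since the only associated prime of $R_0$ has height one.

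\begin{lem} \label{lem5.1}
Suppose $\delta(L)>0$. There are $\psi\in\Hom_R(L,R_0)$ and $c\geq1$ such that $\delta(\Ker\psi')<\delta(L)$ for every
$\psi'\in\psi+\m^c\Hom_R(L,R_0)$.
\end{lem}

\begin{proof}
Choose $B$ attaining the minimum, and put $C:=L/B$. Then $C/pC$ has positive rank over $R_0$, so there is a nonzero homomorphism $C\to R_0$. The ring $R_0$ is factorial. After dividing by the greatest common divisor of the image, we may assume that the cokernel has finite length. Let $\psi$ be the composite $L\to C\to R_0$. Its kernel contains $B$ and has colength $1$ in $L$ at the prime $(p)$. Hence $\delta(\Ker\psi)<\delta(L)$.

Consider the $R$-linear map
\[ \opn{End}_R(L)\to\Hom_R(L,R_0),\qquad h\mapsto\psi\circ h . \]
At any prime other than $\m$ the module $L$ is free and $\psi$ is surjective, so this map is surjective there. Its cokernel is thus killed by $\m^{c-1}$ for some $c\geq1$. Every $\psi'$ as in the statement can then be written as $\psi\circ(1+h)$ with $h\in\m\cdot\opn{End}_R(L)$. By Nakayama's lemma $1+h$ is an automorphism of $L$. So $\Ker\psi'\cong\Ker\psi$.
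\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5.1}]
Taking the double dual of a lattice on each chart, we obtain a lattice $M$ of $E$ which is {\em reflexive}, meaning that all the $M(A)$ are reflexive. If $r\leq1$ then $M$ is locally free, as observed in \cite{ES1}. Assume $r\geq3$.

For each closed point $x\in X$ select a chart containing it, and let $M_x$ be the localization of $M(A)$ at the corresponding maximal ideal. The module $M_x$ is free if and only if $M/pM$ is free at $x$. Since $M$ is reflexive, this fails only for $x$ in a finite set $\Sigma$. Choose the reflexive lattice $M$ so that $\sum_x\delta(M_x)$ is minimal. We assume that $\Sigma\neq\emptyset$, and derive a contradiction.

The sheaf $\mcal{V}:=\sHom_{\OO_X}(M/pM,\OO_X)$ is reflexive on a smooth surface, so it is a vector bundle of rank $r$. For $x\in\Sigma$, Lemma \ref{lem5.1} gives a germ $\psi_x\in\mcal{V}_x$. We take one exponent $c$ that works for all these points. Let $\mcal{K}\subset\OO_X$ be the $c$-th power of the ideal of $\Sigma$, and trivialize $\OO_X(1)$ at the points of $\Sigma$. Serre's theorems, applied on a projective closure of $X$, show that for $l\gg0$ there exist
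\begin{itemize}
\item a section $\psi_0$ of $\mcal{V}(l)$ that is congruent to $\psi_x$ modulo $\mcal{K}$ at each $x\in\Sigma$;
\item a finite dimensional subspace $H\subset\Gamma(X,\mcal{K}\mcal{V}(l))$ that generates $\mcal{V}(l)$ on $X\setminus\Sigma$.
\end{itemize}
The pairs $(y,\psi)\in(X\setminus\Sigma)\times(\psi_0+H)$ with $\psi(y)=0$ form a variety of dimension $\dim H+2-r<\dim H$. As $k$ is infinite, some $\psi\in\psi_0+H$ has no zero on $X\setminus\Sigma$.

View $\psi$ as an $\OO_X$-linear map $M/pM\to\OO_X(l)$, and define the crystal
\[ M':=\Ker\bigl(\Phi M\to(F^a)^*\OO_X(l)\bigr). \]
It is a reflexive lattice of $\Phi E\cong E$. Because $\sigma$ is flat, at every closed point $x$ we have
\[ M'_x\cong\sigma^*\Ker(\psi:M_x\to\OO_{X,x}). \]
If $x\notin\Sigma$, then $M_x$ is free and $\psi$ is surjective at $x$, so $M'_x$ is free. If $x\in\Sigma$, then $\delta(M'_x)<\delta(M_x)$ by Lemma \ref{lem5.1} and (\ref{eqn5.1}). This contradicts the choice of $M$.
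\end{proof}

\begin{rem}
The inequality $r\geq3$ was used twice: for cancellation over $R[1/p]$, and to find a section without zeros. The argument says nothing about rank $2$.
\end{rem}

\end{document}
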